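\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\Dens}{\mathfrak{P}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\hrho}{\widehat{\rho}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dzero}{\frac{\mathrm{d}}{\mathrm{d}t}\Big|_{t=0}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{Tr}

\title{THE FERMIONIC FOKKER-PLANCK EQUATION AS GRADIENT FLOW FOR THE
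ENTROPY: A SHORT PROOF BY ROTATION INVARIANCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Cl$ be the Clifford algebra with $n$ generators, and let $\Dens_+$ be
its set of strictly positive densities. Carlen and Maas equipped $\Dens_+$
with an analog of the $2$-Wasserstein metric, and proved that the resulting
gradient flow of the entropy is the Fermionic Fokker-Planck equation. We
obtain both the metric and the gradient flow theorem from one formula, which
expresses their inner product through the derivative of the exponential
function along infinitesimal rotations. We then prove the sharp Talagrand
inequality, and the $1$-convexity of the entropy for every $n$, by elementary
convexity arguments that take no logarithmic Sobolev inequality or trace
inequality as input.
\end{abstract}

\tableofcontents

\section{Introduction}

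Since the work of Jordan, Kinderlehrer and Otto \cite{JKO98,O01}, the
Fokker-Planck equation on $\R^n$ has been understood as steepest descent of
the relative entropy in the $2$-Wasserstein metric. In the formulation of
Benamou and Brenier \cite{BB00}, the squared length of a tangent vector $\xi$
at a density $\rho$ is the least value of $\int|\mathbf v|^2\rho\dd x$ over
all solutions of the continuity equation $\xi+\dive(\rho\mathbf v)=0$.

This formulation needs only a gradient, a divergence, and a way to multiply
by $\rho$. Carlen and Maas \cite{CM14} found the right multiplication in the
Clifford algebra. Their main theorem says that it produces a Riemannian metric
in which the Fermionic Fokker-Planck equation of Gross \cite{G75} is gradient
flow for the entropy. Their proof uses a chain rule derived from a twisted
Leibniz rule, an inversion formula for the multiplication, identities relating
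the grading to the adjoint, a Helmholtz decomposition, and a variational
argument. The shortest later proofs that we know of are those in
\cite{CM17,MM17,CM20}; see also \cite{C23}. They cover many more semigroups.
In them, the chain rule for the logarithm is one piece of work, and the
properties of the multiplication operator that make the metric well defined
are another.

Our purpose is to replace both pieces by a single formula,
\eqref{eq:key} below. Up to a unitary factor, the Fermionic derivatives
generate rotations, and the inner product of Carlen and Maas is the Hessian of
the partition function $H\mapsto\tau[e^H]$ in the directions of these
rotations. A Hessian is real, so the Riesz representation theorem gives the
metric. The exponential function commutes with rotations, and this gives the
gradient flow. The proof, in Section~\ref{sec:main}, uses no Leibniz rule, no
diagonalization or inversion of the multiplication operator, no computation
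with logarithmic means, and no Helmholtz decomposition.

Section~\ref{sec:tal} treats the principal consequences. In \cite{CM14} the
Talagrand inequality is deduced, by a variant of the method of Otto and
Villani \cite{OV00}, from a logarithmic Sobolev inequality due to Carlen and
Lieb \cite{CL93}. The $1$-convexity of the entropy is verified there for
$n\le2$. It was proved for all $n$ in \cite{CM17} using monotone metrics, and
again in \cite{WZ21} using operator means. Here both results come from the
fact that a maximum of linear functions is convex, together with a three-line
estimate along one curve.

The theorems are not new, and the tools have their own history. That the
Hessian of the partition function is the Bogoliubov-Kubo-Mori inner product is
classical. The identity that rotation invariance gives us is a weak form of
Kubo's commutator identity \cite{K59}, which underlies all the proofs cited
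above, and whose connection with the derivative of the exponential is found in
Wilcox \cite{W67}. The conversion of Fermionic derivatives into commutators is
taken from \cite{CM17}, and rotations in an enlarged algebra were used earlier
in \cite{CL93,LP98}. What we contribute is the shorter route from these tools
to the theorems.

\section{Derivatives as generators of symmetries}

\subsection{The classical model}

The following formal computation serves only as motivation. If $\rho=e^h$ is a
density on $\R^n$, then
\[
\int\nabla a\cdot\nabla b\,\rho\dd x
 =\sum_{j=1}^n\dzero\int(\partial_ja)\,e^{h+t\partial_jb}\dd x\ .
\]
For $b=h$ the exponent is, to first order in $t$, a translate of $h$, so its
exponential is a translate of $\rho$. The right side is then
$\int\nabla a\cdot\nabla\rho\dd x$. This says that the Wasserstein gradient of
$\int\rho\log\rho\dd x$ is $-\Delta\rho$. We shall repeat the argument with
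rotations in place of translations.

\subsection{The Clifford algebra and the Fermionic Fokker-Planck equation}

We recall the definitions of \cite{CM14}. With $\sigma_x,\sigma_z$ the Pauli
matrices, define self-adjoint operators on $(\C^2)^{\otimes n}$ by
\[
Q_j=\sigma_z^{\otimes(j-1)}\otimes\sigma_x\otimes I^{\otimes(n-j)}
\quad(1\le j\le n)\ ,\qquad Q_0=\sigma_z^{\otimes n}\ .
\]
Then $Q_iQ_j+Q_jQ_i=2\delta_{ij}I$ for $0\le i,j\le n$. The Clifford algebra
$\Cl$ is generated by $Q_1,\dots,Q_n$; the operator $Q_0$ is auxiliary. Put
$\tau=2^{-n}\tr$ and $\ip{A,B}=\tau[A^*B]$. The monomials
$Q^\alpha=Q_1^{\alpha_1}\cdots Q_n^{\alpha_n}$, $\alpha\in\{0,1\}^n$, are an
orthonormal basis of $\Cl$, and $|\alpha|=\sum_j\alpha_j$ is the degree of
$Q^\alpha$. The grading and the partial derivatives on $\Cl$ are
\[
\Gamma(A)=Q_0AQ_0\ ,\qquad
\nabla_jA=\tfrac12\big(Q_jA-\Gamma(A)Q_j\big)\ .
\]
Thus $\Gamma(Q^\alpha)=(-1)^{|\alpha|}Q^\alpha$ and
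$\nabla_jQ^\alpha=\alpha_jQ_jQ^\alpha$. Let
$\nabla=(\nabla_1,\dots,\nabla_n):\Cl\to\Cl^n$ and $\dive=-\nabla^*$. The
number operator $\Num=-\dive\nabla$ satisfies
$\Num Q^\alpha=|\alpha|Q^\alpha$, so the kernel of $\nabla$ is $\C I$.

Let $\Cl_0$ be the real space of self-adjoint $A\in\Cl$ with $\tau[A]=0$. The
strictly positive elements of $I+\Cl_0$ form a manifold $\Dens_+$ with tangent
space $\Cl_0$. The \emph{entropy} is $S(\rho)=\tau[\rho\log\rho]$. The
\emph{Fermionic Fokker-Planck equation} is $\dot\rho=-\Num\rho$, and it is
solved by the \emph{Mehler semigroup} $\cP_t=e^{-t\Num}$.

For $\rho\in\Dens_+$, multiplication by $\rho$ and the weighted inner product
on $\Cl^n$ are defined by
\[
\hrho A=\int_0^1\Gamma(\rho)^{1-s}A\rho^s\dd s\ ,\qquad
\ip{\VV,\WW}_\rho=\sum_{j=1}^n\ip{V_j,\hrho\,W_j}\ .
\]
In \cite{CM14}, $\hrho A$ is written $(\Gamma(\rho),\rho)\#A$. The form is
positive definite, since
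$\ip{A,\hrho A}=\int_0^1\|\Gamma(\rho)^{(1-s)/2}A\rho^{s/2}\|^2\dd s$.
Operators on $\Cl$ act on $\Cl^n$ componentwise.

\subsection{Rotations}

For $1\le j\le n$ the operator $Q_0Q_j$ is skew-adjoint with square $-I$. The
unitary conjugation
\[
R_j^t(A)=e^{tQ_0Q_j/2}\,A\,e^{-tQ_0Q_j/2}
\]
sends $Q_j$ to $(\cos t)Q_j+(\sin t)Q_0$ and fixes the other generators of
$\Cl$. For $A\in\Cl$ its derivative at $t=0$ is
\begin{equation}\label{eq:D}
D_jA:=\tfrac12\big(Q_0Q_jA-AQ_0Q_j\big)=Q_0\nabla_jA\ .
\end{equation}
Unlike $\nabla_jA$, the operator $D_jA$ is self-adjoint whenever $A$ is.

The half turn $R_j^\pi$ is the automorphism of $\Cl$ that changes the sign of
$Q_j$. Hence, for $0\le r\le1$, the operator
\begin{equation}\label{eq:mehler}
T_r=\prod_{j=1}^n\Big(\frac{1+r}2\,\mathrm{id}+\frac{1-r}2\,R_j^\pi\Big)
\end{equation}
multiplies $Q^\alpha$ by $r^{|\alpha|}$. So $\cP_t=T_{e^{-t}}$ is an average of
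trace preserving $*$-automorphisms of $\Cl$. In particular it preserves
$\Dens_+$, and $\Num\rho\in\Cl_0$ for $\rho\in\Dens_+$.

\section{The Riemannian metric and the gradient flow}\label{sec:main}

\subsection{The inner product as a Hessian}

The one analytic fact we need is Duhamel's formula for matrices,
\begin{equation}\label{eq:duhamel}
\dzero e^{H+tB}=\int_0^1e^{(1-s)H}Be^{sH}\dd s\ .
\end{equation}
To obtain it, integrate the $s$-derivative of $e^{(1-s)H}e^{s(H+tB)}$ over
$[0,1]$, divide by $t$, and let $t\to0$.

\begin{lemma}\label{lem:key}
Let $\rho\in\Dens_+$ and $H=\log\rho$. For all self-adjoint $A,B\in\Cl$,
\begin{equation}\label{eq:key}
\ip{\nabla A,\nabla B}_\rho
 =\sum_{j=1}^n\dzero\tau\big[(D_jA)\,e^{H+tD_jB}\big]\ .
\end{equation}
This number is real, and for $B=H$ it equals $\ip{A,\Num\rho}$.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, $D_jA=(D_jA)^*=(\nabla_jA)^*Q_0$. By \eqref{eq:duhamel}, the
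$j$th term on the right is therefore
\[
\int_0^1\tau\big[(\nabla_jA)^*\,Q_0\rho^{1-s}Q_0\,(\nabla_jB)\,\rho^s\big]\dd s
=\ip{\nabla_jA,\hrho\,\nabla_jB}\ .
\]
It is real because a product of two self-adjoint operators has real trace. If
$B=H$, we may replace the line $H+tD_jH$ by the curve $R_j^t(H)$, to which it
is tangent at $t=0$. Since $e^{R_j^t(H)}=R_j^t(\rho)$, the sum becomes
$\sum_j\tau[(D_jA)(D_j\rho)]=\sum_j\ip{\nabla_jA,\nabla_j\rho}
=\ip{A,\Num\rho}$.
\end{proof}

\subsection{The continuity equation and the main theorem}

Given $\rho\in\Dens_+$ and a tangent vector $\xi\in\Cl_0$, the
\emph{continuity equation} for $\VV\in\Cl^n$ is
\begin{equation}\label{eq:cont}
\xi+\dive(\hrho\,\VV)=0\ .
\end{equation}
Equivalently,
\begin{equation}\label{eq:weak}
\ip{\nabla A,\VV}_\rho=\ip{A,\xi}\qquad\text{for all }A\in\Cl\ .
\end{equation}
It is enough to check \eqref{eq:weak} for $A\in\Cl_0$, since both sides vanish
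for $A=I$, and $I$ and $\Cl_0$ span $\Cl$ over $\C$.

\begin{theorem}[Carlen and Maas]\label{thm:main}
Let $n\ge1$.
\begin{enumerate}[(i)]
\item For each $\rho\in\Dens_+$ and $\xi\in\Cl_0$, exactly one solution of
\eqref{eq:cont} is a gradient. It has the form $\nabla U_\xi$ with
$U_\xi\in\Cl_0$, and every other solution $\VV$ satisfies
$\|\VV\|_\rho>\|\nabla U_\xi\|_\rho$.
\item The formula $g_\rho(\xi,\eta)=\ip{\nabla U_\xi,\nabla U_\eta}_\rho$
defines a smooth Riemannian metric on $\Dens_+$.
\item In this metric $\grad_\rho S=\Num\rho$, and the gradient vector field
corresponding to this tangent vector is $\nabla\log\rho$. Thus the gradient
flow $\dot\rho=-\grad_\rho S$ is the Fermionic Fokker-Planck equation, and its
solutions are the curves $t\mapsto\cP_t\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, and because $\nabla$ is injective on $\Cl_0$, the form
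$\ip{\nabla A,\nabla B}_\rho$ is a real inner product on $\Cl_0$. Let
$U_\xi\in\Cl_0$ represent the real linear functional $A\mapsto\ip{A,\xi}$ in
this inner product. By \eqref{eq:weak}, $\nabla U_\xi$ solves \eqref{eq:cont},
and for any solution $\VV$ the difference $\VV-\nabla U_\xi$ is
$\ip{\cdot,\cdot}_\rho$-orthogonal to all gradients. Hence this difference
vanishes if $\VV$ is a gradient, and in every case
\[
\|\VV\|_\rho^2=\|\nabla U_\xi\|_\rho^2+\|\VV-\nabla U_\xi\|_\rho^2\ .
\]
This proves (i).

In a fixed $\ip{\cdot,\cdot}$-orthonormal basis $(A_k)$ of $\Cl_0$, the matrix
of $g_\rho$ is the inverse of the matrix $\ip{\nabla A_k,\nabla A_l}_\rho$,
which is real, positive definite and smooth in $\rho$. This proves (ii).

By Lemma~\ref{lem:key}, $\nabla\log\rho$ solves \eqref{eq:weak} for the tangent
vector $\Num\rho$. Therefore, for every $\xi\in\Cl_0$,
\[
g_\rho(\Num\rho,\xi)=\ip{\nabla\log\rho,\nabla U_\xi}_\rho
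 =\ip{\log\rho,\xi}\ .
\]
The right side is the derivative of $S$ in the direction $\xi$. Indeed, along
a smooth curve $\rho=e^H$ in $\Dens_+$, the trace of \eqref{eq:duhamel} gives
$\tau[\rho\dot H]=\tau[\dot\rho]=0$, so that $S=\tau[\rho H]$ has derivative
$\tau[\dot\rho H]$. This proves (iii).
\end{proof}

\begin{remark}
Degenerate initial data are covered as well. The $j$th factor in
\eqref{eq:mehler} is $r\,\mathrm{id}+(1-r)\frac12(\mathrm{id}+R_j^\pi)$. Hence
every $\rho\ge0$ in $\Cl$ with $\tau[\rho]=1$ satisfies
$T_r\rho\ge(1-r)^nT_0\rho=(1-r)^nI$, and $\cP_t\rho\in\Dens_+$ for all $t>0$.
\end{remark}

\section{The Talagrand inequality and convexity of the entropy}\label{sec:tal}

\subsection{Contraction of the metric}

In terms of the flux $\XX=\hrho\,\VV$, Theorem~\ref{thm:main}(i) reads
\begin{equation}\label{eq:flux}
g_\rho(\xi,\xi)=\min\big\{\cA(\rho,\XX)\,:\,\xi+\dive\XX=0\big\}\ ,\qquad
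\cA(\rho,\XX):=\sum_{j=1}^n\ip{X_j,\hrho^{\,-1}X_j}\ .
\end{equation}
The next lemma is due to Lieb \cite{L73}. We prove it by a device of the kind
used by Lesniewski and Ruskai \cite{LR99}.

\begin{lemma}\label{lem:convex}
The function $\cA$ is jointly convex on $\Dens_+\times\Cl^n$.
\end{lemma}

\begin{proof}
For $Y\in\Cl$ put $M_sY=(1-s)\Gamma(\rho)Y+sY\rho$. The operators $M_0$ and
$M_1$ on $\Cl$ are positive definite and commute. On a joint eigenvector with
eigenvalues $a$ and $b$, $\hrho$ acts as the number $\int_0^1a^{1-s}b^s\dd s$.
The reciprocal of this number is $\int_0^1((1-s)a+sb)^{-1}\dd s$, since both
equal $(\log b-\log a)/(b-a)$, or $1/a$ if $a=b$. Thus
$\hrho^{\,-1}=\int_0^1M_s^{-1}\dd s$, and completing the square gives
\[
\ip{X,\hrho^{\,-1}X}
=\int_0^1\max_{Y\in\Cl}\big\{2\operatorname{Re}\ip{Y,X}-\ip{Y,M_sY}\big\}\dd s\ .
\]
The expression in braces is real linear in the pair $(\rho,X)$.
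\end{proof}

We now use the intertwining idea of \cite{CM17}. Because of
\eqref{eq:mehler}, it requires only Jensen's inequality.

\begin{proposition}\label{prop:contr}
For all $\rho\in\Dens_+$, $\xi\in\Cl_0$ and $0\le r\le1$,
\[
g_{T_r\rho}(T_r\xi,T_r\xi)\le r^2g_\rho(\xi,\xi)\ .
\]
\end{proposition}

\begin{proof}
Let $\XX$ attain the minimum in \eqref{eq:flux}. Since $\nabla_j$ lowers
degrees by one, $\dive$ raises them by one, and so $T_r\xi+\dive(rT_r\XX)=0$.
The automorphisms averaged in \eqref{eq:mehler} preserve $\tau$ and commute
with $\Gamma$. Each of them, applied to both arguments, therefore leaves $\cA$
unchanged. By \eqref{eq:flux} and Lemma~\ref{lem:convex},
\[
g_{T_r\rho}(T_r\xi,T_r\xi)\le r^2\cA(T_r\rho,T_r\XX)\le r^2\cA(\rho,\XX)\ .
\qedhere
\]
\end{proof}

\subsection{Speed, entropy and the Talagrand inequality}

Let $d$ be the Riemannian distance on $\Dens_+$. We write the entropy as a
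weighted integral of a non-decreasing energy. A representation of this type,
with a stochastic drift in place of our curve, is the basis of Lehec's proof
of the Gaussian inequalities \cite{Le13}.

\begin{theorem}\label{thm:tal}
For all $\rho\in\Dens_+$ and $t\ge0$,
\[
d(\rho,I)^2\le2S(\rho)\le\ip{\log\rho,\Num\rho}
\qquad\text{and}\qquad S(\cP_t\rho)\le e^{-2t}S(\rho)\ .
\]
\end{theorem}

\begin{proof}
The polynomial curve $\rho_r=T_r\rho$, $0\le r\le1$, joins $I$ to $\rho$ in
$\Dens_+$. Let $E(r)=g_{\rho_r}(\dot\rho_r,\dot\rho_r)$ be its squared speed.
For $0<q\le1$, differentiating $\rho_{qr}=T_q\rho_r$ in $r$ gives
$q\dot\rho_{qr}=T_q\dot\rho_r$, so $E(qr)\le E(r)$ by
Proposition~\ref{prop:contr}. Thus $E$ is non-decreasing. Also
$\Num\rho_r=r\dot\rho_r$, so $\frac{\mathrm d}{\mathrm dr}S(\rho_r)=rE(r)$ by
Theorem~\ref{thm:main}(iii). Therefore
\[
d(\rho,I)^2\le\int_0^1E(r)\dd r\le\int_0^12rE(r)\dd r=2S(\rho)
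\le E(1)=\ip{\log\rho,\Num\rho}\ .
\]
The first inequality is the Cauchy-Schwarz inequality, and the second follows
by integrating $(2r-1)(E(r)-E(\frac12))\ge0$. Finally,
$S(\rho_q)=q^2\int_0^1rE(qr)\dd r\le q^2S(\rho)$, and we take $q=e^{-t}$.
\end{proof}

\begin{remark}
The constant in $d(\rho,I)^2\le2S(\rho)$ is sharp. Since
$a^{1-s}b^s\le(1-s)a+sb$, we have $\hrho\le M_{1/2}$, and so
$\|\nabla Q_1\|_\rho^2=\ip{I,\hrho I}\le1$. By \eqref{eq:weak}, the function
$\rho\mapsto\tau[Q_1\rho]$ is then $1$-Lipschitz for $d$. Hence
$d(I+\varepsilon Q_1,I)\ge\varepsilon$ for $0<\varepsilon<1$, while
$2S(I+\varepsilon Q_1)=\varepsilon^2+O(\varepsilon^4)$.
\end{remark}

\subsection{A lower bound for the Hessian}

As in \cite{OW05,CM17}, contraction of a gradient flow yields convexity of the
functional that drives it.

\begin{theorem}
For all $n\ge1$, $\rho\in\Dens_+$ and $\xi\in\Cl_0$,
\[
\Hess_\rho S(\xi,\xi)\ge g_\rho(\xi,\xi)\ .
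\]
\end{theorem}

\begin{proof}
On any Riemannian manifold, the Lie derivative of the metric along $\grad S$
is $2\Hess S$. By Theorem~\ref{thm:main}, the flow of $-\grad S$ is $\cP_t$,
which is linear and hence equal to its own differential. Thus
\[
-2\Hess_\rho S(\xi,\xi)=\lim_{t\downarrow0}
\frac{g_{\cP_t\rho}(\cP_t\xi,\cP_t\xi)-g_\rho(\xi,\xi)}{t}
\le-2g_\rho(\xi,\xi)\ ,
\]
by Proposition~\ref{prop:contr} with $r=e^{-t}$.
\end{proof}

\end{document}
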